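\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Anti-selfdual Lagrangians: Incompressible transport and one convex potential approximate every monotone evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The first examples of anti-selfdual (ASD) Lagrangians combine a convex integral functional with a transport operator. We prove that these examples are dense in the whole class. For $m,n\ge2$ there is one smooth, uniformly convex integrand $\varphi$ such that every ASD Lagrangian on $L^2(\Omega;\R^m)$, $\Omega\subset\R^n$, is a Mosco limit of the Lagrangians of the systems $b\cdot\nabla u-\kappa\dv D\varphi(Du)=g$. Only the steady divergence-free field $b$, the constant $\kappa$ and the source $g$ vary. Consequently every maximal monotone operator and every contraction semigroup on this space, local or not, is a limit of such systems. This includes all unitary groups. The statement is false if $m=1$, if $n=1$, or if the uniformly convex integrand has a bounded Hessian. For scalar equations in dimension $n\ge3$, the same method produces every Leray--Lions operator. It also shows that stirring turns the $p$-Laplacian, $p\ge2$, into the $q$-Laplacian exactly when $p'\le q\le p$.

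\tableofcontents

\section{Introduction}

Consider the advection--diffusion system
\begin{equation}\label{system}
\left\{\begin{array}{rcll}
\partial_tu+b\cdot\nabla u&=&\kappa\dv D\varphi(Du)+g&\hbox{in }\Omega,\\
u&=&0&\hbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
for an unknown with values in $\R^m$. Throughout, $\Omega\subset\R^n$ is a bounded connected Lipschitz domain, $\varphi$ is convex on $\R^{m\times n}$, $\kappa>0$, and $g\in H:=L^2(\Omega;\R^m)$. The field $b$ is a {\it drift}, by which we mean a divergence-free element of $C_c^\infty(\Omega;\R^n)$. It acts in the same way on each component of $u$.

The transport term prevents (\ref{system}) from being a gradient flow. Building on the principle of Brezis and Ekeland \cite{BE}, Ghoussoub \cite{G1} showed that problems of this kind can still be solved by minimization. His tool is the class of {\it anti-selfdual (ASD) Lagrangians}. These are the proper convex lower semicontinuous functions $L$ on $H\times H$ with $L^*(p,u)=L(-u,-p)$. The Lagrangian of (\ref{system}) is
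\begin{equation}\label{basic}
L_{\kappa,b,g}(u,p)=\Phi(u)+\Phi^*(-b\cdot\nabla u-p),\qquad
\Phi(u)=\kappa\int_\Omega\varphi(Du)-\int_\Omega g\cdot u,
\end{equation}
where both functions equal $+\infty$ if $u\notin H^1_0(\Omega;\R^m)$. The corresponding operator is $T_{\kappa,b,g}=b\cdot\nabla+\partial\Phi$.

The applications in \cite{G1} concern sums of a subdifferential and a skew-adjoint operator. It turned out later that {\it every} maximal monotone operator is represented by an ASD Lagrangian (\cite{G2}; see also \cite{Fi,Sv}). These general Lagrangians are obtained abstractly, and they need not have the form (\ref{basic}). Indeed, the work of Asplund \cite{As} and of Borwein and Wiersma \cite{BW} shows that, already in the plane, a monotone map need not be a gradient plus a skew linear map. So there are two classes: the concrete one for which the theory was designed, and the abstract one to which it applies. We prove that the second is the closure of the first.

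Recall that $L_k\to L$ in the sense of Mosco if $\liminf L_k(z_k)\ge L(z)$ whenever $z_k\rightharpoonup z$, and if each $z$ is the strong limit of a sequence with $L_k(z_k)\to L(z)$. Conjugation is continuous for this convergence \cite{M1}, so proper limits of ASD Lagrangians are ASD.

\begin{theorem}\label{main}
Let $m,n\ge2$. There is a smooth $\varphi_*:\R^{m\times n}\to[0,\infty)$, with
\[
\varphi_*(0)=0,\qquad I\le D^2\varphi_*(\xi)\le C\log^2(2+|\xi|)\,I,
\]
such that the following holds for $\varphi=\varphi_*$ and every $\Omega$. Each ASD Lagrangian $L$ on $H\times H$ is the Mosco limit of a sequence $L_{\kappa_k,b_k,g_k}$ with $\kappa_k\to0$. If $L(0,0)=0$, one can take $g_k=0$.
\end{theorem}

Call $T$ the {\it resolvent limit} of $T_k$ if $(I+T_k)^{-1}f\to(I+T)^{-1}f$ in $H$ for all $f\in H$.

\begin{theorem}\label{operators}
Let $m,n\ge2$ and $\varphi=\varphi_*$. Each maximal monotone operator $T$ on $H$ is the resolvent limit of a sequence $T_k=T_{\kappa_k,b_k,g_k}$ with $\kappa_k\to0$, and with $g_k=0$ if $0\in T0$. For all $u_0\in\overline{{\rm Dom}\,T}$ and $f\in L^1_{\rm loc}([0,\infty);H)$, the weak solutions of
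\[
\dot u_k+T_ku_k\ni f,\qquad u_k(0)=u_0,
\]
converge in $H$, uniformly on bounded time intervals, to that of $\dot u+Tu\ni f$, $u(0)=u_0$.
\end{theorem}

Thus the limit of (\ref{system}) can be a Schr\"odinger equation, a variational inequality, or a nonlocal equation of any order. Apart from contractivity, no structure has to survive.

The closest results known to us are those of Camar-Eddine and Seppecher, which follow Mosco's work on composite media \cite{M2}. They identified the closure of the linear diffusion energies in dimension at least three \cite{CS1}, and of the linear elastic energies in dimension three \cite{CS2}. The contrast between scalar equations and systems already appears there, as does the use of discrete networks as an intermediate step. Those theorems concern quadratic forms, hence self-adjoint linear operators, with coefficients that vary freely in space. Here the limits are nonlinear and non-potential, the medium is homogeneous, and the microstructure lies entirely in the flow. Selfdual Lagrangians were used in \cite{GMZ} for the direct problem of homogenizing a given monotone operator. We are concerned with the inverse problem.

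The proof interpolates finitely many values of a Lagrangian at a time. In Section 2 we show that fast stirring acts as a perfect conductor. In Section 3 the Hahn--Banach theorem produces a finite network, made of convex resistors and circulating streams, that fits the data unless a certain test function forbids it. For $m\ge2$ these test functions are necessarily quadratic, and they detect nothing but monotonicity. In Section 4 we construct $\varphi_*$ and build the network inside $\Omega$. Section 5 contains the proofs of the two theorems and shows that their hypotheses are needed. Section 6 treats scalar equations. The argument gives no rate of convergence and no bound on the drifts.

\section{ASD Lagrangians associated to transport systems}

For $z=(u,f)$ and $z'=(u',f')$ in $H\times H$, put $[z,z']=\ip{u}{f'}+\ip{u'}{f}$. To a Lagrangian $L$ associate
\[
\LL(u,f)=L(u,-f)\qquad\hbox{and its {\it gap}}\qquad\Gamma_L(u,f)=\LL(u,f)-\ip uf .
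\]
Anti-selfduality means that
\begin{equation}\label{sd}
\LL(z)=\sup_{z'}\{[z,z']-\LL(z')\}.
\end{equation}
It implies $\Gamma_L\ge0$ and
\begin{equation}\label{pair}
\ip{u-u'}{f-f'}\ge-\Gamma_L(u,f)-\Gamma_L(u',f').
\end{equation}
The zero set of $\Gamma_L$ is the graph of a maximal monotone operator \cite{G2}.

In this section $\varphi\ge0$ is finite and convex, $\varphi(0)=0$, and $\varphi(\xi)\ge c|\xi|^2-C$ with $c>0$. Then $\Phi$ is convex and lower semicontinuous on $H$. The Lagrangian (\ref{basic}) is ASD, by the computation used for operator shifts in \cite{G1}. Indeed, substituting $r=-b\cdot\nabla u-p$ gives
\[
L^*(q,y)=\Phi(-y)+\sup_{u\in{\rm Dom}\,\Phi}\{\ip qu-\ip{y}{b\cdot\nabla u}-\Phi(u)\}.
\]
This is $+\infty$ if $\Phi(-y)=+\infty$, and $\Phi(-y)+\Phi^*(q+b\cdot\nabla y)$ otherwise.

Since $\ip{b\cdot\nabla u}{u}=0$, the gap vanishes exactly on the graph of $T_{\kappa,b,g}$. For the integrands used below, variation by test functions shows that this operator is given on its domain by the distribution $b\cdot\nabla u-\kappa\dv D\varphi(Du)-g$. Note also that
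\begin{equation}\label{shift}
\Gamma_{L_{\kappa,b,g}}(u,f)=\Gamma_{L_{\kappa,b,0}}(u,f+g).
\end{equation}

\subsection{Stirring as a perfect conductor}

It is well known that a very large drift selects its own first integrals; see \cite{FP,BHN}. We need drifts whose first integrals are almost locally constant in a given set. For $n\ge3$ we use disjoint pipes, as in the Mikado flows of \cite{DS}.

\begin{lemma}\label{first}
Let $n\ge2$ and let $D\subset\Omega$ be open. There are drifts $c_k$ supported in $D$ with the following property. If $c_k\cdot\nabla w_k=0$ and $w_k\rightharpoonup w$ in $H^1_0$ along a subsequence, then $Dw=0$ a.e.\ in $D$.
\end{lemma}

\pf We may take $w_k$ scalar. Choose $\chi_k\in C_c^\infty(D)$ that equal $1$ on each compact subset of $D$ for large $k$.

Let $n\ge3$, and read indices modulo $n$. Choose smooth periodic functions $\vartheta_1,\dots,\vartheta_n$ with disjoint supports, such that $\vartheta_l$ does not depend on $x_l$ and $W_l:=\partial_{l+1}\vartheta_l\not\equiv0$. Put
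\[
c_k=\frac1k\sum_l\big(e_l\,\partial_{l+1}-e_{l+1}\,\partial_l\big)\big(\chi_k(x)\vartheta_l(kx)\big).
\]
In the interior of $\{\chi_k=1\}$ this equals $\sum_lW_l(kx)e_l$, so $W_l(kx)\partial_lw_k=0$ there for each $l$. Hence $\int W_l(kx)^2w_k\,\partial_l\zeta=0$ for $\zeta\in C_c^\infty(D)$ and large $k$. As $w_k\to w$ in $L^2$, we get $\int w\,\partial_l\zeta=0$.

Let $n=2$, and put $c_k=\nabla^\perp(\chi_k\vartheta_k)$ with $\vartheta_k=\sin kx_1\sin kx_2$. On a square cell of $\{\vartheta_k\ne0\}$ contained in $\{\chi_k=1\}$, we have $w_k=h(\vartheta_k)$ for some function $h$. Near an interior point of a side, $\vartheta_k$ is a coordinate. Therefore $h$ is $H^1$ up to $0$, and the trace of $w_k$ on all four sides is the constant $h(0)$. Adjacent cells have the same constant. By the Poincar\'e inequality in each cell, $w_k$ is within $O(1/k)$ of a constant in $L^2$ of any ball compactly contained in $D$. \qed

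The next proposition allows us to check an equation only against test functions that are locally constant in $D$.

\begin{proposition}\label{stir}
Let $n\ge2$, let $D\subset\Omega$ be open, and put $V=\{\psi\in H^1_0(\Omega;\R^m):D\psi=0\hbox{ a.e.\ in }D\}$. Fix $\kappa>0$ and a drift $b$. For $a=1,\dots,N$, suppose that $u_a\in V$ is Lipschitz, $f_a\in H$, $\sigma_a\in L^\infty$, and
\begin{equation}\label{trial}
\int\sigma_a:D\psi+(b\cdot\nabla u_a)\cdot\psi=\ip{f_a}{\psi}\qquad\hbox{for all }\psi\in V.
\end{equation}
Put $I_a=\int\kappa\varphi(Du_a)+(\kappa\varphi)^*(\sigma_a)-\sigma_a:Du_a$. Then for each $\eps>0$ there are a drift $b'$ and points $z_a'$ with
\[
\|z_a'-(u_a,f_a)\|\le\eps,\qquad\Gamma_{L_{\kappa,b',0}}(z_a')\le I_a+\eps\qquad(a=1,\dots,N).
\]
\end{proposition}

\pf Here $g=0$, so $\Phi$ and $\Phi^*$ are nonnegative and vanish at $0$. Put $z_a=(u_a,f_a)$. Taking $\psi=u_a$ in (\ref{trial}) gives
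\[
K_a:=\Phi(u_a)+\int(\kappa\varphi)^*(\sigma_a)=I_a+\ip{u_a}{f_a}.
\]
Fix $\tau>0$ and $R=\max_a(K_a+\tau)/\tau$. For integers $k,j$, let $\LL_{k,j}$ correspond to the drift $b+jc_k$. We claim that for some $k,j$ and all $a$,
\begin{equation}\label{ball}
F_a(z):=\LL_{k,j}(z)-[z,z_a]\ge-K_a-\tau\qquad\hbox{whenever }\|z\|\le R.
\end{equation}

Suppose instead that for each $k,j$ this fails at some $z=(w,r)$, for some $a$. Then $\Phi(w)$ and $\Phi^*(r-(b+jc_k)\cdot\nabla w)$ are bounded independently of $k$ and $j$. The first bound keeps $w$ bounded in $H^1_0$. The second, with Fenchel's inequality against test functions, shows that $c_k\cdot\nabla w\to0$ in distributions as $j\to\infty$. Fenchel's inequality against $u_a$, together with $c_k\cdot\nabla u_a=0$, gives
\[
-K_a-\tau\ge\Phi(w)-\Phi(u_a)-\ip{f_a-b\cdot\nabla u_a}{w}.
\]
Let $j\to\infty$ and then $k\to\infty$, along subsequences on which $a$ is fixed. The inequality persists for the weak limit $w$, which lies in $V$ by Lemma \ref{first}. By (\ref{trial}) its right side equals $\Phi(w)-\int\sigma_a:Dw-\Phi(u_a)$, and this is at least $-K_a$. The contradiction proves the claim.

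Since $F_a$ is convex and $F_a(0)=0$, (\ref{ball}) implies $F_a(z)\ge-K_a-\tau-\tau\|z\|$ for every $z$. Insert an affine function between the two sides. We obtain $y_a$ with $\|y_a\|\le\tau$ and $F_a(z)\ge-K_a-\tau+[z,y_a]$ for all $z$. By (\ref{sd}), $\LL_{k,j}(z_a+y_a)\le K_a+\tau$. Take $z_a'=z_a+y_a$ with $\tau$ small. \qed

\section{Networks and their dual description}

We work with one of two classes $\PP$ of potentials on $\R^m$:
\begin{itemize}
\item $\PP_*$, the smooth convex $G\ge0$ with $G(0)=0$ and with $DG$ and $D^2G$ bounded;
\item $\PP_p=\{c|z|^p/p:c>0\}$, where $m=1$ and $p\ge2$.
\end{itemize}
Both are stable under $G\mapsto cG(\cdot/\tau)$ for $c,\tau>0$. Rescaling $2(\sqrt{1+|z|^2}-1)$, respectively $|z|^p/p$, gives a constant $C_0$ such that for all $r_1,r_2>0$ some $G\in\PP$ satisfies
\begin{equation}\label{cheap}
G(z)+G^*(y)-z\cdot y\le C_0r_1r_2\qquad\hbox{for }|z|\le r_1,\ |y|\le r_2.
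\end{equation}
We also fix a smooth convex function $\eta$ on $\R$ with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[1,\infty)$. Then $(r-1)_+\le\eta(r)\le r_+$.

We follow $N$ states of a system at once. Values and currents therefore lie in $E=(\R^m)^N$, and we write $U=(U_1,\dots,U_N)$.

\subsection{Test pairs}

\begin{definition}\rm
A {\it test pair} consists of a probability vector $\lambda\in\R^N$ and a function $\Psi\in C^1(E)$, with $\nabla\Psi(0)=0$ and $\nabla\Psi$ $C_0$-Lipschitz, such that
\begin{equation}\label{test}
t\cdot\big(\nabla\Psi(U+s)-\nabla\Psi(U)\big)+\sum_a\lambda_a\big(G(s_a)+G^*(t_a)-s_a\cdot t_a\big)\ge0
\end{equation}
for all $U,s,t\in E$ and $G\in\PP$.
\end{definition}

Apply (\ref{test}) to $\tau s$ and $\tau G(\cdot/\tau)$, and let $\tau\to0$. This gives
\begin{equation}\label{hess}
D^2\Psi(s,t)\ge0\ \hbox{ a.e.}\qquad\hbox{whenever $G\in\PP$ and $t_a=DG(s_a)$ for all $a$.}
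\end{equation}

\begin{lemma}\label{rigid}
Let $(\lambda,\Psi)$ be a test pair for $\PP_*$. There are bounded functions $c_{ab}=c_{ba}\ge0$ on $E$, indexed by distinct $a,b\in\{0,\dots,N\}$, such that a.e.
\begin{equation}\label{form}
D^2\Psi(s,t)=\sum_{0\le a<b\le N}c_{ab}\,(s_a-s_b)\cdot(t_a-t_b),\qquad s_0=t_0=0.
\end{equation}
If $m\ge2$, the $c_{ab}$ are constants, and $\lambda_a\ge\sum_{b\ne a}c_{ab}$ for $a\ge1$.
\end{lemma}

\pf Put $\hat\Psi(U_0,\dots,U_N)=\Psi(U_1-U_0,\dots,U_N-U_0)$. The class $\PP_*$ is stable under
\[
G\mapsto G(\cdot+z_0)-G(z_0)-DG(z_0)\cdot(\,\cdot\,).
\]
So (\ref{hess}) also holds for $\hat\Psi$, with indices running from $0$ to $N$.

Take $a\ne b$ and $\alpha,\gamma\in\R^m$ with $\gamma\ne0$ and $\alpha\cdot\gamma\ge0$. The gradient of $G(z)=\tau\eta(-\gamma\cdot z/\tau)$ vanishes at $0$ and at $\alpha$, and equals $-\gamma$ at $-\tau\gamma/|\gamma|^2$. Use (\ref{hess}) with $s_a=\alpha$, $s_b=-\tau\gamma/|\gamma|^2$ and all other entries of $s$ zero. Letting $\tau\to0$, we find
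\[
(\alpha\cdot\nabla_a)(\gamma\cdot\nabla_b)\hat\Psi\le0 .
\]
For $\alpha\perp\gamma$ both signs of $\alpha$ are allowed, so equality holds. Hence $\nabla_a\nabla_b\hat\Psi=-c_{ab}I$ with $c_{ab}\ge0$. Since $\sum_b\nabla_b\hat\Psi=0$, the diagonal blocks are $\nabla_a\nabla_a\hat\Psi=\sum_{b\ne a}c_{ab}I$. This proves (\ref{form}).

Let $m\ge2$, and write $\partial_{a,i}$ for the derivative in the $i$-th coordinate of $U_a$. Every block of the Hessian is a multiple of $I$. Given $c$ and $j$, choose $i\ne j$. Then, in distributions,
\[
-\partial_{c,j}c_{ab}=\partial_{c,j}\partial_{a,i}\partial_{b,i}\hat\Psi=\partial_{b,i}\big(\partial_{c,j}\partial_{a,i}\hat\Psi\big)=0 .
\]
So the $c_{ab}$ are constant.

Finally, fix $a\ge1$ and a unit vector $\alpha$. Use (\ref{test}) with $s_a=\alpha$, $t_a=-\alpha$, all other entries zero, and $G(z)=\tau\eta(-\alpha\cdot z/\tau)$. Here $G(\alpha)=0$ and $G^*(-\alpha)\le\tau$. We get $-\sum_{b\ne a}c_{ab}+(1+\tau)\lambda_a\ge0$ for every $\tau>0$. \qed

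\subsection{Existence of networks}

A {\it network} is a finite directed graph with the following data. Each vertex $v$ has a value $U(v)\in E$. One vertex, the {\it ground}, has value $0$. Some other vertices $Q$, the {\it terminals}, have loads $\ell(Q)\in E$. Each edge $e$, from $v_e$ to $v_e'$, has a potential $G^e\in\PP$, a current $t^e\in E$ and a stream $\beta^e\ge0$. Its drop is $s^e=U(v_e')-U(v_e)$.

We require that incoming and outgoing streams balance at each vertex, and that edges at the ground carry no stream. We also require
\begin{equation}\label{kirch}
\sum_e\Big(t^e\cdot\big(\psi(v_e')-\psi(v_e)\big)+\beta^es^e\cdot\psi(v_e)\Big)=\sum_Q\ell(Q)\cdot\psi(Q)
\end{equation}
for all $E$-valued $\psi$ that vanish at the ground. The {\it $a$-th gap} of the network is
\begin{equation}\label{netgap}
\sum_e\ \sup_{|y-t^e_a|\le2\beta^e|s^e_a|}\big\{G^e(s^e_a)+(G^e)^*(y)-s^e_a\cdot y\big\}.
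\end{equation}

A {\it drawing} of the network represents the terminals by closed cubes in $\Omega$, the ground by a short segment lying in $\Omega$ except for one endpoint on $\partial\Omega$, and the other vertices by points of $\Omega$. These sets are disjoint. The edges are piecewise smooth simple arcs in $\Omega$ that meet each other, and the vertices, only at their endpoints.

From now on we assume that
\begin{equation}\label{dims}
n\ge3,\qquad\hbox{or}\qquad n=2\hbox{ and }m\ge2 .
\end{equation}

\begin{proposition}\label{network}
Let finitely many pairs $(U(Q),\ell(Q))\in E\times E$ be given, together with $d\in\R^N$ and $\eps>0$. Suppose that
\[
\sum_Q\ell(Q)\cdot\nabla\Psi(U(Q))+\lambda\cdot d\ge-\eps\qquad\hbox{for every test pair.}
\]
Then there is $M<\infty$ with the following property. Choose disjoint closed cubes in $\Omega$, one for each $Q$ and finitely many more, and give the additional cubes value and load $0$. Then these cubes are the terminals of a drawn network whose values are bounded by $M$ and whose $a$-th gap is at most $d_a+3\eps$ for each $a$.
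\end{proposition}

\pf {\it Step 1: Duality.} Let $\mathcal M$ be the space of finitely supported $E$-valued measures on $E\setminus\{0\}$. Masses at $0$ are discarded. Let $\mathcal K\subset\mathcal M\times\R^N$ be the convex cone of finite sums of pairs $(\mu,d')$ of the following two kinds.
\begin{itemize}
\item {\it Resistors:} $\mu=t(\delta_{U+s}-\delta_U)$ and $d'_a=G(s_a)+G^*(t_a)-s_a\cdot t_a<\infty$, where $G\in\PP$.
\item {\it Rings:} $\mu=\beta\sum_i(U^{i+1}-U^i)\delta_{U^i}$ and $d'_a=2C_0\beta\sum_i|U^{i+1}-U^i|^2$, where $\beta>0$ and $(U^i)$ is a closed polygon in $E$ with nonzero sides.
\end{itemize}
Define
\[
\pi(\mu,d)=\inf\{r\in\R:\ (\mu,d')\in\mathcal K\hbox{ for some $d'$ with $d'_a\le d_a+r$ for all $a$}\}.
\]
This function is sublinear. It is real valued, by (\ref{cheap}) and because $d'_a\ge0$. Put $\mu_0=\sum_Q\ell(Q)\delta_{U(Q)}$. The algebraic Hahn--Banach theorem gives a linear functional below $\pi$ that agrees with $\pi$ at $(\mu_0,d)$. Write it as
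\[
(\mu,d')\mapsto-\int Z\cdot d\mu-\lambda\cdot d',\qquad Z:E\to E,\quad Z(0)=0.
\]

Since $\pi(0,d')\le\max_a(-d'_a)$, $\lambda$ is a probability vector. Since $\pi\le0$ on $\mathcal K$, we have $\int Z\cdot d\mu+\lambda\cdot d'\ge0$ there. For resistors chosen by (\ref{cheap}), this says that $Z$ is $C_0$-Lipschitz. For rings obtained by finely subdividing a fixed polygon, it says in the limit that the circulation of $Z$ is nonnegative. Reversing the polygon shows that the circulation is zero. Hence $Z=\nabla\Psi$, and the inequality for general resistors is (\ref{test}).

So $(\lambda,\Psi)$ is a test pair, and the hypothesis gives $\pi(\mu_0,d)\le\eps$. Thus $\mu_0$ is a finite sum of resistors and rings whose total $d'_a$ is at most $d_a+2\eps$.

{\it Step 2: Wiring.} Make a separate copy of each of these components. A resistor is one edge with end values $U$ and $U+s$, potential $G$, current $t$ and no stream. A ring is a cycle with values $U^i$, stream $\beta$, no current, and potentials given by (\ref{cheap}). Together they contribute at most $d_a+2\eps$ to (\ref{netgap}).

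Add the terminals. For each value that occurs, add one new vertex with that value, called a junction. The junction with value $0$ is the ground.

For a vertex $v$ that is not a junction, let $\omega(v)$ be the coefficient of $\psi(v)$ in the left side minus the right side of (\ref{kirch}), using the edges introduced so far. The decomposition of $\mu_0$ says that $\sum_{U(v)=U}\omega(v)=0$ for each $U\ne0$. Join $v$ to its junction by a wire with current $\omega(v)$ and no stream. Then (\ref{kirch}) holds. The additional cubes need no wires.

For each wire choose a basis of $\R^m$, and split the wire into $m$ parallel {\it channels} by expanding its current in this basis. A channel with basis vector $\gamma$ satisfies
\begin{equation}\label{channel}
t_a=r_a\gamma\quad(r_a\in\R),\qquad\gamma\cdot s_a=0\qquad\hbox{for all }a.
\end{equation}
If $m\ge2$, choose the bases so that any two of the vectors $\gamma$ are linearly independent.

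{\it Step 3: Drawing.} Draw the components in disjoint small closed balls, with their vertices on the boundary. The complement in $\Omega$ of these balls, the cubes and the ground is connected. Draw the channels there in general position. If $n\ge3$, they do not cross.

If $n=2$, they have finitely many transversal double points. Suppose that channels with vectors $\gamma,\gamma'$ and values $U,U'$ cross. Make the crossing a vertex, with the value $W$ determined by
\[
\gamma\cdot W_a=\gamma\cdot U_a,\qquad\gamma'\cdot W_a=\gamma'\cdot U'_a,\qquad W_a\in{\rm span}(\gamma,\gamma').
\]
Subdivide both channels there, keeping their currents. This preserves (\ref{kirch}) and (\ref{channel}). The value $W$ depends only on the two channels. So all values are bounded by a constant $M$ that does not depend on the cubes or on the drawing.

It remains to give potentials to the finitely many edges satisfying (\ref{channel}). Take $G(z)=\tau G_1(\gamma\cdot z/\tau)$. For $\PP_*$ use $G_1(r)=R(\sqrt{1+r^2}-1)$ with $R>\max_a|r_a|$, and for $\PP_p$ use $G_1(r)=|r|^p/p$. The edge contributes $\tau G_1^*(r_a)$ to (\ref{netgap}). For small $\tau$ these contributions total at most $\eps$. \qed

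\section{Realization of networks in a homogeneous medium}

Each edge will become a thin slit between two perfect conductors. The gradient in a slit is inversely proportional to its width. Slits of different widths therefore see different parts of the integrand, and one integrand can hold all the potentials we need.

\subsection{The universal potential}

Take a countable subset of $\PP_*$ that is dense for locally uniform convergence. Let $\mathcal G\subset\PP_*$ consist of the functions
\[
\tau\eta\big(\bar G(z)/\tau-1\big)+\Lambda\eta(|z|-R),
\]
where $\bar G$ is in this subset, $\tau>0$ is rational, and $\Lambda,R$ are positive integers. Each of them vanishes near $0$.

Given $G\in\PP_*$, $\tau$ and $R$, choose $\bar G$ within $\tau$ of $G$ on $\{|z|\le R+2\}$, and choose $\Lambda\ge(R+2)\|DG\|_\infty$. The resulting $G'\in\mathcal G$ satisfies $G'\le G+\tau$ on $\{|z|\le R\}$ and $G'\ge G-3\tau$ everywhere. In particular $G'^*\le G^*+3\tau$. So the potentials of a network can be moved into $\mathcal G$ with an arbitrarily small increase of its gaps.

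Choose a sequence $(G_j)_{j\ge1}$ in $\mathcal G\cup\{0\}$ in which each finite string of elements of $\mathcal G$ occurs infinitely often as a block of consecutive terms. By inserting zeros between blocks, we arrange that $|DG_j|\le j$, $|D^2G_j|\le j$, and $G_j=0$ on $\{|z|\le1/j\}$. Define
\begin{equation}\label{phi}
\varphi_*(\xi)=\tfrac12|\xi|^2+\sum_{j\ge1}j\,h_j^{-2}\,G_j(h_j\,\xi e_1),\qquad h_j=2^{-j^2}.
\end{equation}
The $j$-th term vanishes for $|\xi|\le2^{j^2}/j$, and its Hessian is at most $j^2$. Hence $\varphi_*$ is smooth and satisfies the bounds in Theorem \ref{main}.

From now on, either $(\varphi,\PP)=(\varphi_*,\PP_*)$, or $m=1$ and $(\varphi,\PP)=(|\xi|^p/p,\PP_p)$.

\subsection{From a network to a differential operator}

\begin{proposition}\label{realize}
Consider a drawn network whose values are bounded by $M$, and let $\eps>0$. Put $f_a=\sum_Q|Q|^{-1}\ell_a(Q)\mathbf 1_Q$. Then there are $\kappa\in(0,\eps)$ and $D,b,u_a,\sigma_a$ satisfying the hypotheses of Proposition \ref{stir}, such that $I_a$ exceeds the $a$-th gap by at most $\eps$. Moreover $u=(u_1,\dots,u_N)$ equals $U(Q)$ on each terminal $Q$, and $|u|\le M$.
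\end{proposition}

\pf {\it Step 1: Conductors and slits.} After a local modification of the arcs, each edge $e$ crosses a small closed cube $C_e$ along its axis, in the direction $e_1$. These cubes are disjoint, lie in $\Omega$, and meet nothing else in the drawing. In local coordinates $(x_1,x')$ we write $C_e=[-\rho,\rho]^n$.

Enlarge each vertex $v$ by adding the incident arcs up to the cubes $C_e$, and the adjacent quarters $\{x_1\le-\rho/2\}$ or $\{x_1\ge\rho/2\}$ of these cubes. The enlarged vertices are disjoint, compact and connected. Take small connected open neighborhoods $O_v$ of them in $\R^n$, with disjoint closures. We require that $O_v$ meets $C_e$ only if $v$ is an end of $e$, and then only in the corresponding half of $\{|x_1|>\rho/4\}$. Except at the ground, $\overline{O_v}\subset\Omega$. Using cutoff functions with disjoint supports, fix a compactly supported Lipschitz map $u^0:\Omega\to E$ with $u^0=U(v)$ on $O_v\cap\Omega$ and $|u^0|\le M$.

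For each edge we will choose a width $h=h^e\le\rho/4$ and an open ball $F=F^e\subset\R^{n-1}$ centered at $0$, of radius at most $\rho/8$. The {\it slit} is $S_e=(-h/2,h/2)\times F$. Let $D_v$ be the union of $O_v$ with the adjacent rods $(-\rho,-h/2)\times F$ or $(h/2,\rho)\times F$. Put $D=\Omega\cap\bigcup_vD_v$.

Each $\psi\in V$, extended by zero outside $\Omega$, is a constant $\psi(v)$ on the connected set $D_v$. This constant is $0$ at the ground.

{\it Step 2: The states.} In $C_e$ put
\[
u^1=\frac{U(v_e)+U(v_e')}2+s^e\,\Theta\Big(\frac{x_1}{h+{\rm dist}(x',F)}\Big),
\]
where $\Theta$ is the projection of $\R$ onto $[-\frac12,\frac12]$. Fix a cutoff $0\le\theta\le1$ supported in $\{|x_1|<\rho,\ |x'|<\rho/4\}$ and equal to $1$ on $\{|x_1|\le\rho/2,\ |x'|\le\rho/8\}$. Set $u=\theta u^1+(1-\theta)u^0$ in each $C_e$, and $u=u^0$ elsewhere.

Then $u=U(v)$ on $D_v\cap\Omega$, $|u|\le M$, and $Du_a=s^e_a\otimes e_1/h$ in $S_e$. Write $r=h+{\rm dist}(x',F)$. The gradient of $u^1$ is at most $C/r$, and it vanishes for $|x_1|>r/2$. Thus, for each $q\ge2$,
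\begin{equation}\label{fringe}
|Du|\le\frac C{\min_eh^e},\qquad\int_{\Omega\setminus\bigcup S_e}|Du|^q\le C+C\sum_e\int_{h^e}^{\rho}r^{1-q}\,dr,
\end{equation}
with $C$ independent of the widths and of the balls $F^e$.

{\it Step 3: The drift and the fluxes.} Choose $\varpi\in C_c^\infty(F)$ with $0\le\varpi\le2/|F|$ and $\int\varpi=1$. Choose $\zeta\in C_c^\infty(-\rho,\rho)$ equal to $1$ on $[-\rho/2,\rho/2]$. Consider the field equal to $\beta^e\varpi(x')\zeta(x_1)e_1$ in each $C_e$ and zero elsewhere.

Its divergence is compactly supported in the sets $D_v$ other than the ground. It has integral zero on each of them, because the streams balance. On a connected open set, a test function with integral zero is the divergence of a compactly supported smooth field. Subtracting such fields gives a drift $b$. It equals $\beta^e\varpi e_1$ in $S_e$, and it vanishes a.e.\ outside $D$ and the slits.

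Put $\sigma_a=0$ outside the slits. In $S_e$ put
\[
\sigma_a=\frac{y_a\otimes e_1}{|F|},\qquad y_a=t^e_a-\beta^e|F|\varpi(x')\Big(\frac12-\frac{x_1}h\Big)s^e_a .
\]
Then $|y_a-t^e_a|\le2\beta^e|s_a^e|$. For $\psi\in V$ and a.e.\ $x'\in F$,
\[
\frac1h\int_{-h/2}^{h/2}\psi\,dx_1=\psi(v_e)+\int_{-h/2}^{h/2}\Big(\frac12-\frac{x_1}h\Big)\partial_1\psi\,dx_1 .
\]
It follows that
\[
\int_{S_e}\sigma_a:D\psi+(b\cdot\nabla u_a)\cdot\psi=t^e_a\cdot\big(\psi(v'_e)-\psi(v_e)\big)+\beta^es^e_a\cdot\psi(v_e).
\]
The integrand vanishes outside the slits, so (\ref{kirch}) gives (\ref{trial}).

{\it Step 4: The parameters.} We find a sequence of choices of $\kappa,h^e,F^e$ along which $\kappa\to0$ and the following hold:
\begin{enumerate}
\item[(i)] $\kappa h|F|\,\varphi(\xi)\ge G^e(h\,\xi e_1)$ for all $\xi$ and each edge;
\item[(ii)] $\kappa h|F|\,\varphi(z\otimes e_1/h)\to G^e(z)$ for all $z\in\R^m$ and each edge;
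\item[(iii)] $\kappa\int_{\Omega\setminus\bigcup S_e}\varphi(Du_a)\to0$.
\end{enumerate}
This suffices. Indeed, (i) gives $h|F|(\kappa\varphi)^*(\sigma_a)\le(G^e)^*(y_a)$ in $S_e$. Also $h|F|\,\sigma_a:Du_a=s^e_a\cdot y_a$ there. With (ii) and (iii), we see that $\limsup I_a$ is at most (\ref{netgap}).

Suppose first that $\varphi=\varphi_*$. Number the edges $1,\dots,K$. We may assume that their potentials lie in $\mathcal G$. They are then $G_{k+1},\dots,G_{k+K}$ for arbitrarily large $k$. Put $\kappa=2^{-k}$. To the edge with number $j-k$ assign $h=h_j$ and $|F|=h_j/(j\kappa)$. Both tend to $0$ as $k\to\infty$.

Now $\kappa h|F|=h_j^2/j$, so (i) is immediate from (\ref{phi}). The expression in (ii) equals
\[
G_j(z)+\frac{|z|^2}{2j}+\sum_{l\ne j}\frac lj\Big(\frac{h_j}{h_l}\Big)^2G_l\Big(\frac{h_l}{h_j}z\Big).
\]
The terms with $l<j$ total at most $j^22^{1-2j}|z|$. Those with $l>j$ vanish for large $k$, because $h_l/h_j\le2^{1-2l}$. This proves (ii). By (\ref{fringe}) we have $\varphi_*(Du_a)\le Ck^4|Du_a|^2$, and the quantity in (iii) is at most $C2^{-k}k^6$.

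Suppose next that $\varphi=|\xi|^p/p$ and $G^e=c_e|z|^p/p$. Fix the balls $F$, and choose $h$ so that $c_eh^{p-1}=\kappa|F|$. Then (i) holds, and (ii) holds with equality. By (\ref{fringe}), the quantity in (iii) is $O(\kappa^{1/(p-1)}|\log\kappa|)$. Let $\kappa\to0$. \qed

We can now combine the three constructions.

\begin{proposition}\label{interp}
Assume (\ref{dims}). Let $u=(u_a)$ and $f=(f_a)$ belong to $H^N$, and let $d\in[0,\infty)^N$. Suppose that
\begin{equation}\label{cond}
\int_\Omega\nabla\Psi(u)\cdot f+\lambda\cdot d\ge0\qquad\hbox{for every test pair.}
\end{equation}
Then for each $\eps>0$ there are $\kappa\in(0,\eps)$, a drift $b$ and points $z_a'$ with
\[
\|z_a'-(u_a,f_a)\|\le\eps,\qquad\Gamma_{L_{\kappa,b,0}}(z_a')\le d_a+\eps\qquad(a=1,\dots,N).
\]
\end{proposition}

\pf Approximate $(u,f)$ within $\eps$ by a pair $(\bar u,\bar f)$ that is constant on each of finitely many non-overlapping cubes $Q\subset\Omega$ and zero elsewhere. The maps $\nabla\Psi$ are $C_0$-Lipschitz and vanish at $0$. So we can arrange that the left side of (\ref{cond}) for $(\bar u,\bar f)$ is at least $-\eps$, for all test pairs at once.

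Proposition \ref{network} applies with $U(Q)=\bar u|_Q$ and $\ell(Q)=|Q|\bar f|_Q$, and provides $M$. Now shrink the cubes slightly, and add further disjoint cubes outside the original ones, so that the uncovered part of $\Omega$ has very small measure. Draw the network and apply Proposition \ref{realize}. Since $M$ was fixed first, the resulting states and loads are within $\eps$ of $(\bar u,\bar f)$. Moreover $I_a\le d_a+4\eps$. Proposition \ref{stir} gives the conclusion with $5\eps$ in place of $\eps$. \qed

\section{Density of transport Lagrangians and of their semigroups}

For systems, condition (\ref{cond}) follows from the inequality (\ref{pair}), which every ASD Lagrangian satisfies.

\begin{proposition}\label{finite}
Let $m,n\ge2$ and $\varphi=\varphi_*$. Suppose that $(u_a,f_a,d_a)\in H\times H\times[0,\infty)$, $1\le a\le N$, satisfy
\begin{equation}\label{mono}
\ip{u_a-u_b}{f_a-f_b}\ge-d_a-d_b\qquad\hbox{for all }a,b.
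\end{equation}
Then the conclusion of Proposition \ref{interp} holds with $L_{\kappa,b,g}$ in place of $L_{\kappa,b,0}$, for some $g\in H$ depending on $\eps$. If also $\ip{u_a}{f_a}\ge-d_a$ for all $a$, one can take $g=0$.
\end{proposition}

\pf Under the additional assumption, (\ref{mono}) extends to the index $0$ with $u_0=f_0=0$ and $d_0=0$. By Lemma \ref{rigid}, every test pair satisfies
\[
\int_\Omega\nabla\Psi(u)\cdot f+\lambda\cdot d\ge\sum_{0\le a<b\le N}c_{ab}\big(\ip{u_a-u_b}{f_a-f_b}+d_a+d_b\big)\ge0 .
\]
So Proposition \ref{interp} applies.

In general, increase each $d_a$ slightly. Then perturb the $u_a$ so that they become linearly independent while (\ref{mono}) still holds. Choose $g$ with $\ip{u_a}{f_a+g}=0$ for all $a$. Apply the first case to $(u_a,f_a+g,d_a)$, and use (\ref{shift}). \qed

\noindent{\bf Proof of Theorem \ref{main}:} Choose points $z_a$, $a\ge1$, such that the pairs $(z_a,\LL(z_a))$ are dense in the graph of $\LL$ over its domain. By (\ref{pair}), Proposition \ref{finite} applies to $z_1,\dots,z_k$ with $d_a=\Gamma_L(z_a)$ and $\eps=1/k$. If $L(0,0)=0$, (\ref{pair}) also gives its additional assumption. We obtain Lagrangians $L_k$ and points $z_a^k$ such that, for each $a$,
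\[
z_a^k\to z_a,\qquad\limsup_k\LL_k(z_a^k)\le\LL(z_a).
\]
By density and a diagonal choice, every $z$ is the strong limit of points $z^k$ with $\limsup\LL_k(z^k)\le\LL(z)$.

Now let $w_k\rightharpoonup w$. By (\ref{sd}) for $\LL_k$,
\[
\liminf_k\LL_k(w_k)\ge\liminf_k\big([w_k,z_a^k]-\LL_k(z_a^k)\big)\ge[w,z_a]-\LL(z_a).
\]
By (\ref{sd}) for $\LL$, the supremum of the right side over $a$ is $\LL(w)$. \qed

\noindent{\bf Proof of Theorem \ref{operators}:} Choose a dense sequence $(u_a,f_a)$ in the graph of $T$. Apply Proposition \ref{finite} to its first $k$ terms, with $d=0$ and $\eps=1/k$. This gives operators $T_k$ and points $(u_a^k,f_a^k)$. Put $w_k=(I+T_k)^{-1}(u_a+f_a)$. For $k\ge a$, (\ref{pair}) gives
\[
\ip{w_k-u_a^k}{u_a+f_a-w_k-f_a^k}\ge-\frac1k,\qquad\hbox{hence}\qquad\|w_k-u_a^k\|^2\le\frac1k+\frac2k\|w_k-u_a^k\|.
\]
Thus $w_k\to u_a=(I+T)^{-1}(u_a+f_a)$. The points $u_a+f_a$ are dense in $H$ by Minty's theorem, and resolvents are nonexpansive. So $T$ is the resolvent limit of $T_k$.

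In particular each point of the graph of $T$ is a limit of points of the graphs of $T_k$. Therefore $(I+\tau T_k)^{-1}\to(I+\tau T)^{-1}$ pointwise for every $\tau>0$. By \cite[Th\'eor\`eme 3.16]{Br}, this convergence of resolvents implies locally uniform convergence of the weak solutions with the same data. \qed

\subsubsection*{Example 1: The Schr\"odinger equation as a limit of dissipative systems}
Identify $\R^2$ with $\mathbb C$. If $A$ is self-adjoint on $L^2(\Omega;\mathbb C)$, then $iA$ is maximal monotone. So there are drifts $b_k$ and constants $\kappa_k\to0$ such that, for every $u_0$, the solutions of
\[
\partial_tu+b_k\cdot\nabla u=\kappa_k\dv D\varphi_*(Du),\qquad u(0)=u_0,
\]
converge to $e^{-itA}u_0$. The drifts do not couple the real and imaginary parts. The only coupling is through the convex potential.

\subsubsection*{Example 2: Arbitrary contraction semigroups}
Every continuous semigroup of nonexpansive maps on a closed convex subset of $H$ is generated by a maximal monotone operator \cite[Chapitre IV]{Br}. It is therefore a limit of the flows of (\ref{system}).

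\begin{remark}\rm
Theorem \ref{operators} fails in each of the following cases. So does Theorem \ref{main}, which implies it by the representation theorem of \cite{G2} and the argument just given.
\begin{enumerate}
\item If $n=1$, every drift is zero. The operators are then cyclically monotone, and so are their limits.
\item If $m=1$, testing the difference of two resolvent equations with the positive part of the difference of the solutions shows that the resolvents preserve order. So do their limits.
\item Suppose that $I\le D^2\varphi\le\Lambda I$. For two points of the graph of $T_{\kappa,b,g}$, the quantity $q(z,z')=\ip{u-u'}{f-f'}$ lies between $\kappa\|Du-Du'\|^2$ and $\Lambda$ times this number. Hence
\[
q(z,z'')\le2\Lambda\big(q(z,z')+q(z',z'')\big)
\]
on the graph of any limit. For a unit vector $e\in H$, the operator $Tu=(\ip ue-1)_+e$ violates this at $u=0$, $e$, $(1+r)e$ for small $r>0$.
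\end{enumerate}
\end{remark}

\section{Scalar equations}

Let $m=1$ and $n\ge3$. Test functions need no longer be quadratic, but Proposition \ref{interp} still applies. A {\it Leray--Lions operator} is the realization in $L^2(\Omega)$ of $-\dv A(x,\nabla u)$ on $W^{1,q}_0\cap L^2$, where $1<q<\infty$. Here $A$ is a Carath\'eodory map, monotone in $\xi$, with
\[
A(x,0)=0,\qquad A(x,\xi)\cdot\xi\ge c|\xi|^q-C,\qquad|A(x,\xi)|\le C(1+|\xi|^{q-1}),\qquad c>0.
\]
Such an operator is maximal monotone. It need not have a potential.

\begin{theorem}\label{scalar}
Let $m=1$ and $n\ge3$.
\begin{enumerate}
\item Every Leray--Lions operator is a resolvent limit of operators $b_k\cdot\nabla u-\kappa_k\dv D\varphi_*(\nabla u)$.
\item Let $2\le p<\infty$, $p'=p/(p-1)$ and $1<q<\infty$. Then $-\Delta_q$ is a resolvent limit of operators $b_k\cdot\nabla u-\kappa_k\Delta_pu$ if and only if $p'\le q\le p$.
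\end{enumerate}
\end{theorem}

\pf For the positive statements it suffices to check (\ref{cond}) with $d=0$, for finitely many points $(u_a,f_a)$ of the graph. One then argues as in the proof of Theorem \ref{operators}.

Mollify $\Psi$ and subtract a linear function so that its gradient vanishes at $0$. This preserves (\ref{hess}), (\ref{form}) and the Lipschitz bound. By dominated convergence we may therefore take $\Psi$ smooth. Then $\partial_a\Psi(u)\in W^{1,q}_0\cap L^2$, and
\begin{equation}\label{chain}
\int\nabla\Psi(u)\cdot f=\int\sum_{a,b}\partial_a\partial_b\Psi(u)\;A(x,\nabla u_a)\cdot\nabla u_b .
\end{equation}

(1) By (\ref{form}), with $u_0=0$, the integrand equals
\[
\sum_{0\le a<b\le N}c_{ab}(u)\big(A(x,\nabla u_a)-A(x,\nabla u_b)\big)\cdot(\nabla u_a-\nabla u_b)\ge0 .
\]

(2) Let $p'\le q\le p$, and let $S$ be a value of $D^2\Psi$. For $\PP_p$, (\ref{hess}) says that
\[
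\sum_{a,b}S_{ab}\,|s_a|^{p-2}s_a\,s_b\ge0\qquad\hbox{for all }s\in\R^N .
\]
Equivalently, $e^{-tS}$ is a contraction of $\ell^p_N$ for $t\ge0$. Since $S$ is symmetric, it is also a contraction of $\ell^{p'}_N$. By the Riesz--Thorin theorem it is a contraction of $\ell^q_N$. So the inequality holds with $q$ in place of $p$. Apply it to $s_a=\theta\cdot\nabla u_a$ and integrate over unit vectors $\theta$. Since
\[
\int_{|\theta|=1}|\theta\cdot\xi|^{q-2}(\theta\cdot\xi)\,\theta\,d\theta=c\,|\xi|^{q-2}\xi\qquad\hbox{with }c>0,
\]
the integrand in (\ref{chain}) is nonnegative.

Conversely, let $(u,f)$ and $(u',f')$ lie in the graph of $b\cdot\nabla-\kappa\Delta_p$. The drift cancels from $\ip f{u'}+\ip{f'}u$, and H\"older's inequality gives
\[
\ip f{u'}+\ip{f'}u\le\ip fu^{1/p'}\ip{f'}{u'}^{1/p}+\ip fu^{1/p}\ip{f'}{u'}^{1/p'} .
\]
This passes to resolvent limits. For $-\Delta_q$, take $u\ne0$ and $(u',f')=(ru,r^{q-1}f)$. We get $r+r^{q-1}\le r^{q/p}+r^{q/p'}$ for all $r>0$. Letting $r\to\infty$ gives $\max(1,q-1)\le q/p'$, that is, $p'\le q\le p$. \qed

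We do not know whether the positive statements of Theorem \ref{scalar} hold for $n=2$. The removal of crossings in Proposition \ref{network} needs at least two components.

\end{document}
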